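\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Om}{\Omega}
\newcommand{\dd}{\partial}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\rv}{\mathbf{r}}
\newcommand{\aav}{\mathbf{A}}
\newcommand{\jv}{\mathbf{j}}
\newcommand{\ev}{\mathbf{e}}
\newcommand{\nv}{\mathbf{n}}
\newcommand{\glf}{\mathcal{G}^{\mathrm{GL}}_{\eps}}
\newcommand{\gle}{E^{\mathrm{GL}}_{\eps}}
\newcommand{\glm}{\Psi^{\mathrm{GL}}}
\newcommand{\aavm}{\mathbf{A}^{\mathrm{GL}}}
\newcommand{\fone}{\mathcal{E}^{\mathrm{1D}}}
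\newcommand{\eo}{E^{\mathrm{1D}}_{0}}
\newcommand{\es}{E^{\mathrm{1D}}_{\star}}
\newcommand{\ec}{E_{\mathrm{corr}}}
\newcommand{\gref}{g_{\mathrm{ref}}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{A Pointwise Identity for the Ginzburg-Landau Energy\\ in the Surface Superconductivity Regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Correggi and Rougerie expanded to second order the Ginzburg-Landau energy of a smooth planar sample between the second and third critical fields, and deduced Pan's conjecture on the uniformity of the superconducting layer. We give a short proof of their theorem. The lower bound comes from integrating one gauge invariant pointwise identity, built from the half-plane profile and valid for every configuration. It requires no decomposition into cells, no decay estimate for the order parameter and no a priori bound on the induced field. The logarithms disappear from the remainders, and the second critical field itself is covered.
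\end{abstract}

\tableofcontents

\section{Introduction}

In the theory of Ginzburg and Landau (GL) \cite{GL}, a superconducting wire of cross-section $\Om\subset\R^2$ in a parallel magnetic field is described by a complex order parameter $\Psi$ and a vector potential $\aav$. In units adapted to strong fields the energy is\footnote{In \cite{CR1,CR2} the last term carries an extra factor $b$, a misprint corrected in \cite{CR3}. Our results hold for both versions. Indeed, that factor can only increase the energy and has no effect on our trial state, and a fixed dilation of $\Om$ removes it for the purpose of quoting \eqref{eq:elliptic}.}
\begin{equation}\label{eq:GL}
\glf[\Psi,\aav]=\int_\Om\diff\rv\,\bigg\{\Big|\Big(\nabla+i\frac{\aav}{\eps^2}\Big)\Psi\Big|^2-\frac{1}{2b\eps^2}\big(2|\Psi|^2-|\Psi|^4\big)+\frac1{\eps^4}|\curl\aav-1|^2\bigg\}.
\end{equation}
Throughout, $\Om$ is bounded, smooth and simply connected. We write $\gle$ for the minimum of \eqref{eq:GL} over $H^1(\Om;\C)\times H^1(\Om;\R^2)$, and $(\glm,\aavm)$ for any minimizer (see \cite{FH} for existence). We let $\eps\to0$ with $b$ fixed and
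\begin{equation}\label{eq:b}
1\le b<\Theta_0^{-1},\qquad \Theta_0:=\inf_{\alpha\in\R}\ \inf_{\|u\|_2=1}\int_0^\infty\diff t\,\big\{|u'|^2+(t+\alpha)^2|u|^2\big\}.
\end{equation}
The two ends of this interval are the second and third critical fields. In between, superconductivity is confined to a boundary layer of width $\eps$, as Saint-James and de Gennes predicted \cite{SJdG}. The profile of the layer is found by minimizing
\begin{equation}\label{eq:flat}
\int_0^\infty\diff t\,\Big\{g'^2+(t+\alpha)^2g^2-\frac1{2b}\big(2g^2-g^4\big)\Big\}
\end{equation}
over real functions $g$ and $\alpha\in\R$. We call $\eo$ the minimum and fix a minimizing pair $(f_0,\alpha_0)$ with $f_0\geq0$. The link between \eqref{eq:GL} and \eqref{eq:flat} was established in several stages:
\begin{itemize}
\item Pan \cite{Pan} found the leading order of $\gle$, with an implicit constant, and conjectured that $|\glm|$ converges uniformly on $\dd\Om$ to a positive constant. The transition at $b=1$ is studied in \cite{FK}.
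\item Almog and Helffer \cite{AH}, and then Fournais, Helffer and Persson \cite{FHP}, identified the leading order as $|\dd\Om|\eo/\eps$ in part of the range \eqref{eq:b}.
\item Correggi and Rougerie \cite{CR1} did so for all $1<b<\Theta_0^{-1}$, by proving that a certain cost function is positive. They also proved Pan's conjecture for discs.
\item In \cite{CR2} the same authors treated general smooth domains. They proved
\begin{equation}\label{eq:CR}
\boxed{\ \gle=\frac1\eps\int_0^{|\dd\Om|}\diff s\,\es(k(s))+\OO(\eps|\log\eps|^a)\ }
\end{equation}
for some $a>0$, where $\es(k)$ is a 1D energy depending on the curvature $k$. Density estimates and Pan's conjecture follow. The expansion of $\es(k)$ to first order in $\eps k$ is in \cite{CR3}.
\end{itemize}

The proof of \eqref{eq:CR} in \cite{CR2} first uses Agmon and elliptic estimates to reduce to a boundary layer with a prescribed field. The layer is then cut into about $\eps^{-1}$ cells, each with its own profile. The mismatch between neighboring cells is controlled through a detailed study of the dependence of the profiles on $k$, including their logarithmic derivatives in the region where they are exponentially small. As far as we know this is the only available proof, and later works \cite{CR3,CG} build on it.

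Our purpose is to show that all these steps can be dispensed with. We keep the cost function of \cite{CR1}, but only for the flat problem \eqref{eq:flat}, and turn it into an identity that holds at every point of $\Om$.

\medskip

\noindent\textbf{Notation.} Constants $c,C>0$ may depend on $\Om$, $b$ and the number $c_0$ below, but not on $\eps$, which is always assumed small enough. A quantity is $\OO(\eps^\infty)$ if it is $\OO(\eps^N)$ for every $N$. We parametrize $\dd\Om$ counterclockwise by arc length, $s\mapsto\bm\gamma(s)$, with inward normal $\bm\nu$ and curvature $k$, so that $\bm\gamma''=k\bm\nu$. We set $\tau=\dist(\rv,\dd\Om)$ and fix $\delta>0$ such that $\rv=\bm\gamma(s)+\tau\bm\nu(s)$ defines smooth coordinates on $\{\tau\le2\delta\}$. In these coordinates
\begin{equation}\label{eq:geometry}
\diff\rv=(1-k\tau)\,\diff s\,\diff\tau,\qquad\Delta\tau=-\frac{k}{1-k\tau},\qquad\int_0^{|\dd\Om|}\diff s\,k(s)=2\pi .
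\end{equation}
Statement numbers in \cite{CR2,CR3} refer to the arXiv versions.

\section{Main Results}

\subsection{Statements}

Fix any $c_0>0$ and put $T=c_0|\log\eps|$. The curvature-dependent functional of \cite{CR1,CR2} is
\begin{equation}\label{eq:curved}
\fone_{k,\alpha}[g]=\int_0^T\diff t\,J\Big\{g'^2+v^2g^2-\frac1{2b}\big(2g^2-g^4\big)\Big\},\qquad J=1-\eps kt,\qquad v=\frac{t+\alpha-\frac12\eps kt^2}{J}.
\end{equation}
Let $\es(k)$ be its minimum over real $g\in H^1(0,T)$ and $\alpha\ge-\frac34T$, and let $(f_k,\alpha(k))$ be any minimizing pair with $f_k\ge0$. The symbol $f_0$ remains reserved for the half-line profile. The condition on $\alpha$ is explained in Remark \ref{rem:range}.

To define the reference profile of \cite{CR2}, divide $[0,|\dd\Om|]$ into intervals of equal length of order $\eps$, and let $k_n$ be the average of $k$ on the $n$-th one. Then $\gref(\rv)$ is $f_{k_n}(\tau/\eps)$ if $\tau\le\eps T$ and $s$ lies in the $n$-th interval, and $\gref(\rv)=0$ if $\tau>\eps T$. This partition is needed only to state the result.

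\begin{teo}[\textbf{Energy and density to second order}]\label{teo:energy}\mbox{}\\
Let $1\le b<\Theta_0^{-1}$. As $\eps\to0$,
\begin{equation}\label{eq:energy}
\gle=\frac1\eps\int_0^{|\dd\Om|}\diff s\,\es(k(s))+\OO(\eps)=\frac{|\dd\Om|\eo}{\eps}-2\pi\ec+\OO(\eps),
\end{equation}
where $\ec$, defined in \eqref{eq:ecorr}, depends only on $b$. Every minimizer satisfies
\begin{equation}\label{eq:density}
\big\||\glm|^2-\gref^2\big\|_{L^2(\Om)}+\big\||\glm|^2-f_0^2(\tau/\eps)\big\|_{L^2(\Om)}\le C\eps^{3/2},
\end{equation}
whereas $\|\gref^2\|_{L^2(\Om)}\ge c\,\eps^{1/2}$.
\end{teo}

This is \cite[Theorem 2.1]{CR2}, without the powers of $|\log\eps|$ in the remainders and with $b=1$ included. It also shows that $\gref^2$ and $f_0^2(\tau/\eps)$ cannot be told apart at this accuracy.

\begin{rem}[The range of $\alpha$]\label{rem:range}\mbox{}\\
The functional \eqref{eq:curved} has a second well, with $\alpha\approx-T$, in which $g$ concentrates at the artificial endpoint $t=T$. No constraint on $\alpha$ is written in \cite{CR2}, but the well at $t=0$ is the one used there: that paper works with $\alpha(k)=\alpha_0+\OO(\eps)$ and $f_k(0)\ge c$. Our constraint makes this choice explicit, and it is not saturated (Proposition \ref{pro:1D}). Appendix \ref{app:range} shows that dropping it leaves \eqref{eq:energy} unchanged for convex $\Om$, and makes \eqref{eq:energy} false if $k$ is negative somewhere.
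\end{rem}

The two consequences drawn in \cite{CR2} also follow quickly.

\begin{teo}[\textbf{Uniform estimate and Pan's conjecture}]\label{teo:Pan}\mbox{}\\
Under the same assumptions, $\big\||\glm|^2-f_0^2(\tau/\eps)\big\|_{L^\infty(\Om)}\le C\eps^{1/4}$. Hence, for any $\gamma_\eps>0$,
\begin{equation}\label{eq:Pan}
\big||\glm|-f_0(\tau/\eps)\big|\le C\gamma_\eps^{-1}\eps^{1/4}\qquad\text{wherever } f_0(\tau/\eps)\ge\gamma_\eps ,
\end{equation}
and $|\glm|=f_0(0)+\OO(\eps^{1/4})$ uniformly on $\dd\Om$, with $f_0(0)>0$.
\end{teo}

\begin{teo}[\textbf{Degree on the boundary}]\label{teo:degree}\mbox{}\\
Under the same assumptions, the counterclockwise winding number of $\glm$ along $\dd\Om$ satisfies
\begin{equation}\label{eq:degree}
2\pi\deg(\glm,\dd\Om)=-\frac{|\Om|}{\eps^2}+\frac{|\alpha_0||\dd\Om|}{\eps}+\OO(1).
\end{equation}
\end{teo}

\begin{rem}[Comparison with earlier statements]\mbox{}\\
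The bound in \cite[Theorem 2.2]{CR2} is $C\gamma_\eps^{-3/2}\eps^{1/4}|\log\eps|^a$ with $\gamma_\eps\ll1$, which \eqref{eq:Pan} implies. In \cite[Theorem 2.3]{CR2} the degree is printed as $|\Om|\eps^{-2}+|\alpha_0|\eps^{-1}+\OO(\eps^{-3/4}|\log\eps|^a)$. Formula \eqref{eq:degree} improves the remainder, and also corrects the normalization and the sign of the flux term. These can be checked on the trial state \eqref{eq:trial}.
\end{rem}

\subsection{Sketch of proof}

Let $d$ be a smooth function equal to $\tau$ near $\dd\Om$, and let $\jv$ be the superconducting current. From $f_0$ we build two bounded functions $\lambda,q$ of $t=d/\eps$, both vanishing at $t=0$. We add to the energy density a multiple of
\[
\curl(\lambda\,\jv)+\dive\big(q|\Psi|^2\nabla d\big),
\]
whose integral is zero. The kinetic term then becomes a nonnegative quadratic form plus an explicit potential times $|\Psi|^2$. This potential is the one of the flat problem, up to a nonnegative term and two perturbations: $\eps q\Delta d$, due to the curvature, and $\lambda(\curl\aav-1)$, due to the induced field. Neither perturbation multiplies a derivative of $\Psi$. We may therefore replace $|\Psi|^2$ by $f_0^2$ in both, and absorb the difference by Young's inequality in the quartic term and the field energy. The relative error is of order $\eps^2$, which is the accuracy of \eqref{eq:energy}.

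Several ingredients are not new. In the notation of \cite{CR1}, $-\lambda f_0^2$ is the potential function and $(1-\lambda)f_0^2$ is the cost function, whose positivity was discovered there. On a half-plane with constant field, our identity is a rewriting of the argument of \cite{CR1}, which combines the decoupling of Lassoued and Mironescu \cite{LM} with Stokes' formula. For $\lambda=1$ and $q=0$ the underlying computation is Bogomol'nyi's \cite{Bo}. Adding null Lagrangians in this way is the classical method of calibrations, see \cite{DMSS} for a recent use in another planar problem. Our contribution is to write the identity for $\Psi$ itself, rather than for $\Psi/f_0$, in a form free of gauge and coordinates. Its coefficients are then bounded, so it holds in the whole sample with the true magnetic field.

Section \ref{sec:1D} contains the 1D analysis. The upper and lower bounds are proved in Sections \ref{sec:upper} and \ref{sec:lower}, and the theorems in Section \ref{sec:density}. No result of \cite{CR1,CR2,CR3} is used.

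\section{Effective Problems and Auxiliary Functions}\label{sec:1D}

\subsection{The half-line profile and two weights}

From now on we abbreviate
\[
f=f_0,\qquad x=t+\alpha_0,\qquad w=\frac{1-f^2}{b}.
\]
The following facts are standard \cite[Section 14.2]{FH}, and Appendix \ref{app:existence} proves them in the whole range \eqref{eq:b}. The function $f$ is smooth and strictly positive, $f'$ and $xf$ belong to $L^2(\R^+)$, and
\begin{equation}\label{eq:EL}
f''=(x^2-w)f,\qquad f'(0)=0,\qquad\int_0^\infty\diff t\,xf^2=0,\qquad\eo=-\frac1{2b}\int_0^\infty\diff t\,f^4<0.
\end{equation}
In particular $\alpha_0<0$. Define
\begin{equation}\label{eq:weights}
p=-\frac{f'}{f},\qquad\lambda(t)=\frac2{f^2(t)}\int_t^\infty\diff\eta\,(\eta+\alpha_0)f^2(\eta),\qquad q=p-\lambda x .
\end{equation}
By \eqref{eq:EL} we have $p'=p^2-x^2+w$, and so
\begin{equation}\label{eq:ODE}
\lambda(0)=q(0)=0,\qquad\lambda'=2(\lambda p-x),\qquad q'+\lambda-w=x^2+p^2-2\lambda xp .
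\end{equation}

\begin{lem}[\textbf{Bounds on the weights}]\label{lem:weights}\mbox{}\\
For all $t\ge0$,
\[
0\le\lambda<1,\qquad|q|\le\frac{C}{1+t},\qquad f+|f'|\le Ce^{-t^2/4}.
\]
Moreover $\lambda>w$ for $t>|\alpha_0|$.
\end{lem}

\begin{proof}
The function $y=f'+xf$ lies in $L^2(\R^+)$, and \eqref{eq:EL} gives
\[
\big(e^{-x^2/2}y\big)'=e^{-x^2/2}(1-w)f>0,
\]
because $b\ge1$. A strictly increasing function in $L^2(\R^+)$ is negative. Thus $y<0$, that is, $p>x$. Integrating, we get $f\le Ce^{-x^2/2}$.

The bound $\lambda\ge0$ is clear for $x\ge0$. For $x<0$ it follows from $\lambda f^2=-2\int_0^txf^2$. Next, $(1-\lambda)f^2$ vanishes at infinity and has derivative $2fy$, so
\begin{equation}\label{eq:cost}
(1-\lambda)f^2=2\int_t^\infty(p-x)f^2>0 .
\end{equation}

The functions $\lambda f^2$ and $f'^2-x^2f^2+f^2/b-f^4/(2b)$ are integrable and both have derivative $-2xf^2$. Hence they are equal, which means that
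\[
\lambda-w=p^2-x^2+\frac{f^2}{2b}.
\]
Let $x>0$. Since $p>x$, this identity gives $\lambda>w$. Since $\lambda$ and $f$ are bounded, it also gives $0<p-x\le C/x$, and the bound on $f'=-pf$ follows. Inserting $p-x\le C/x$ in \eqref{eq:cost} we find
\[
(1-\lambda)f^2\le\frac C{x^2}\int_t^\infty2xf^2\le\frac C{x^2}f^2 .
\]
Therefore $q=(p-x)+(1-\lambda)x$ lies between $0$ and $C/x$. On bounded intervals $q$ is bounded by continuity.
\end{proof}

We can now define the constant in \eqref{eq:energy}:
\begin{equation}\label{eq:ecorr}
\ec:=\int_0^\infty\diff t\,\Big\{qf^2-\frac t{2b}f^4\Big\}.
\end{equation}
The lower bounds, in one and in two dimensions, rest on two algebraic facts. The first is
\begin{equation}\label{eq:quartic}
w\rho-\frac{2\rho-\rho^2}{2b}=\frac{(\rho-f^2)^2-f^4}{2b},\qquad\rho\in\R,
\end{equation}
and the second is the next lemma.

\begin{lem}[\textbf{Completing the squares}]\label{lem:squares}\mbox{}\\
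Given $t\ge0$, $\theta\in[0,1]$ and $z,X,Y\in\C$, set
\[
U=X+i\theta xz,\qquad V=Y+\theta pz,\qquad R=|U|^2+|V|^2+2\lambda\im(\bar UV).
\]
Then $R\ge(1-\lambda)(|U|^2+|V|^2)\ge0$, and
\begin{equation}\label{eq:squares}
R=|X|^2+|Y|^2+2\lambda\im(\bar XY)-\theta\lambda'\im(\bar zX)+2\theta q\re(\bar zY)+\theta^2(q'+\lambda-w)|z|^2 .
\end{equation}
\end{lem}

\begin{proof}
The inequality follows from $0\le\lambda<1$. For the identity, expand
\begin{align*}
|U|^2+|V|^2&=|X|^2+|Y|^2+2\theta x\im(\bar zX)+2\theta p\re(\bar zY)+\theta^2(x^2+p^2)|z|^2,\\
\im(\bar UV)&=\im(\bar XY)-\theta p\im(\bar zX)-\theta x\re(\bar zY)-\theta^2xp|z|^2,
\end{align*}
and use $q=p-\lambda x$ together with \eqref{eq:ODE}.
\end{proof}

\subsection{The functional with curvature}

In this subsection $k$ is a real number in a fixed bounded interval, and all estimates are uniform in $k$. Let $g_\eps(t)=f(t)\min\{1,T-t\}$ on $[0,T]$.

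\begin{lem}[\textbf{Energy of the flat profile}]\label{lem:trial}\mbox{}\\
If $\alpha=\alpha_0+\OO(\eps)$, then $\fone_{k,\alpha}[g_\eps]=\eo-\eps k\ec+\OO(\eps^2)$.
\end{lem}

\begin{proof}
On $[0,T]$,
\[
Jv^2=x^2+2(\alpha-\alpha_0)x+\eps k(tx^2-t^2x)+\OO\big(\eps^2(1+t)^4\big).
\]
By the Gaussian decay of $f$ and $f'$, replacing $g_\eps$ by $f$ and $[0,T]$ by $\R^+$ in the expanded integral costs $\OO(\eps^\infty)$. The term in $\alpha-\alpha_0$ integrates to zero by \eqref{eq:EL}. We obtain $\eo-\eps kI+\OO(\eps^2)$, where
\[
I=\int_0^\infty\diff t\,\Big\{t\Big(f'^2-\frac{f^2}b+\frac{f^4}{2b}\Big)-(tx^2-t^2x)f^2\Big\}.
\]
Testing the equation for $f$ against $tf$ gives $\int_0^\infty t\,(f'^2+x^2f^2-f^2/b+f^4/b)=\frac12f^2(0)$. Hence
\[
I=\frac{f^2(0)}2-\int_0^\infty\diff t\,(2tx^2-t^2x)f^2-\int_0^\infty\diff t\,\frac t{2b}f^4 .
\]
On the other hand $qf^2=-ff'-x\lambda f^2$. Since $x=(tx-\frac12t^2)'$ and $(\lambda f^2)'=-2xf^2$, an integration by parts shows that the first two terms add up to $\int_0^\infty qf^2$. Thus $I=\ec$.
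\end{proof}

The quantity $I$ is the curvature correction of \cite{CR3}. The first estimate below is \cite[Lemma 2.1]{CR3} with a better remainder.

\begin{pro}[\textbf{Expansion of the 1D problem}]\label{pro:1D}\mbox{}\\
The minimum $\es(k)$ is attained, and any minimizing pair satisfies
\[
\es(k)=\eo-\eps k\ec+\OO(\eps^2),\qquad\|f_k^2-f^2\|_{L^2(0,T)}\le C\eps,\qquad|\alpha(k)-\alpha_0|\le C\eps .
\]
\end{pro}

\begin{proof}
\emph{Step 1. The endpoint $t=T$.} The infimum is negative by Lemma \ref{lem:trial}. If $\alpha\ge2$, then $v\ge1$ and the energy is nonnegative. So we may assume $\alpha\in[-\frac34T,2]$, and a minimizing pair $(g,\alpha)$ with $g\ge0$ exists by the direct method. Comparison with $\min\{g,1\}$ shows that $g\le1$. In the variable $\sigma=\int_t^TJ^{-1}$, the Euler-Lagrange equation reads
\[
\dd_\sigma^2g=\Big((Jv)^2-J^2\,\frac{1-g^2}b\Big)g,\qquad\dd_\sigma g|_{\sigma=0}=0 .
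\]
For $\sigma\le T/10$ we have $t\ge\frac78T$, hence $Jv\ge\frac18T-o(1)$ and $\dd_\sigma^2g\ge(T/10)^2g$. It follows that $1\ge g|_{\sigma=T/10}\ge g|_{\sigma=0}\cosh(T^2/100)$. Thus $g=\OO(\eps^\infty)$ at $t=T$.

\emph{Step 2. Lower bound.} Apply Lemma \ref{lem:squares} with $\theta=1$, $z=g$, $X=-ivg$ and $Y=g'$. Since $J'=-\eps k$ and $(Jv)'=J$, identity \eqref{eq:squares} becomes
\[
J(g'^2+v^2g^2)+\big(J(q+\lambda v)g^2\big)'=JR+Jwg^2-\eps kqg^2 .
\]
The function $J(q+\lambda v)g^2$ vanishes at $t=0$. At $t=T$ it is $\OO(\eps^\infty)$, by Step 1 and $|v|\le CT$. Integrating and using \eqref{eq:quartic},
\[
\es(k)=\int_0^T\diff t\,\Big\{JR+\frac J{2b}(g^2-f^2)^2-\eps kq(g^2-f^2)\Big\}-\int_0^T\diff t\,\Big\{\frac J{2b}f^4+\eps kqf^2\Big\}+\OO(\eps^\infty).
\]
The second integral, with its sign, equals $\eo-\eps k\ec+\OO(\eps^\infty)$. In the first we use $J\ge\frac12$, Young's inequality and $q\in L^2(\R^+)$. This gives
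\[
\es(k)\ge\eo-\eps k\ec-C\eps^2+\int_0^T\diff t\,\Big\{\frac R2+\frac{(g^2-f^2)^2}{8b}\Big\}.
\]
By Lemma \ref{lem:trial} the last integral is $\OO(\eps^2)$, which proves the first two claims. For the third, note that on $[0,1]$ we have $R\ge c(v-x)^2g^2$ and $v-x=(\alpha-\alpha_0)/J+\OO(\eps)$, while $\int_0^1g^2\ge c$ by the second claim.
\end{proof}

\section{Energy Upper Bound}\label{sec:upper}

A single profile and a single phase suffice along the whole boundary.

\begin{pro}[\textbf{Upper bound}]\label{pro:upper}\mbox{}\\
We have $\gle\le\eps^{-1}|\dd\Om|\eo-2\pi\ec+C\eps$.
\end{pro}

\begin{proof}
Take $\aav=\frac12(-r_2,r_1)$, so that $\curl\aav=1$. On $\{\tau\le\delta\}$ consider the 1-form
\[
\aav\cdot\diff\rv-\Big(\frac{|\Om|}{|\dd\Om|}-\tau+\frac12k(s)\tau^2\Big)\diff s .
\]
It is closed by \eqref{eq:geometry}, and its integral along $\dd\Om$ vanishes by Stokes' formula. So it equals $\diff\varphi$ for a single-valued function $\varphi$. Choose $\alpha$ with $|\alpha-\alpha_0|\le\pi\eps/|\dd\Om|$ and $|\Om|\eps^{-2}+\alpha|\dd\Om|\eps^{-1}\in2\pi\Z$. Then
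\begin{equation}\label{eq:trial}
\Psi=g_\eps(\tau/\eps)\exp\Big\{-\frac{i\varphi}{\eps^2}-i\Big(\frac{|\Om|}{\eps^2|\dd\Om|}+\frac\alpha\eps\Big)s\Big\},
\end{equation}
extended by zero for $\tau>\eps T$, belongs to $H^1(\Om)$. With $t=\tau/\eps$ one has $|(\nabla+i\eps^{-2}\aav)\Psi|^2=\eps^{-2}(g_\eps'^2+v^2g_\eps^2)$, so
\[
\glf[\Psi,\aav]=\frac1\eps\int_0^{|\dd\Om|}\diff s\,\fone_{k(s),\alpha}[g_\eps].
\]
We conclude by Lemma \ref{lem:trial} and $\int k=2\pi$.
\end{proof}

\section{Energy Lower Bound}\label{sec:lower}

Let $h$ be a smooth function with $0\le h'\le1$, equal to the identity on $[0,\delta]$ and constant on $[\frac32\delta,\infty)$. Set
\[
d=h(\tau)\in C^\infty(\overline\Om),\qquad\theta=|\nabla d|\in[0,1].
\]
Where $\tau\le\delta$ we have $d=\tau$ and $\theta=1$, and elsewhere $d\ge\delta$. From now on $f,x,w,p,\lambda,q$ and their derivatives are evaluated at $t=d(\rv)/\eps$.

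Let $\nv=\nabla d/\theta$ where $\theta\neq0$, and $\nv=(0,1)$ elsewhere. Let $\ev$ be such that $(\ev,\nv)$ is a positively oriented orthonormal basis. This basis will never be differentiated. For a configuration $(\Psi,\aav)$ we write
\[
\Pi=\eps\nabla+\frac i\eps\aav,\qquad\rho=|\Psi|^2,\qquad\jv=\im(\bar\Psi\,\Pi\Psi),\qquad B=\curl\aav .
\]
Finally, $U$ and $R\ge0$ are the quantities of Lemma \ref{lem:squares} for $z=\Psi$, $X=\ev\cdot\Pi\Psi$ and $Y=\nv\cdot\Pi\Psi$.

\begin{lem}[\textbf{The pointwise identity}]\label{lem:identity}\mbox{}\\
Let $m=\lambda(B-1)+\eps q\Delta d$. For smooth $(\Psi,\aav)$, at every point of $\Om$,
\begin{equation}\label{eq:identity}
\boxed{\ |\Pi\Psi|^2+\eps\curl(\lambda\jv)+\eps\dive(q\rho\nabla d)=R+\big[w+(1-\theta^2)(\lambda-w)+m\big]\rho .\ }
\end{equation}
\end{lem}

\begin{proof}
Since $[\Pi_1,\Pi_2]=iB$, we have $\eps\curl\jv=2\im(\overline{\Pi_1\Psi}\,\Pi_2\Psi)+B\rho$, and $\im(\overline{\Pi_1\Psi}\,\Pi_2\Psi)=\im(\bar XY)$ by rotation invariance. Also $\eps\nabla\rho=2\re(\bar\Psi\,\Pi\Psi)$ and $\nabla d=\theta\nv$. Therefore
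\begin{align*}
\eps\curl(\lambda\jv)&=2\lambda\im(\bar XY)+\lambda B\rho-\theta\lambda'\im(\bar\Psi X),\\
\eps\dive(q\rho\nabla d)&=2\theta q\re(\bar\Psi Y)+\theta^2q'\rho+\eps q\rho\,\Delta d .
\end{align*}
Add $|\Pi\Psi|^2=|X|^2+|Y|^2$. By \eqref{eq:squares} the sum is $R+[\lambda B-\theta^2(\lambda-w)+\eps q\Delta d]\rho$, which is the right side of \eqref{eq:identity}.
\end{proof}

\begin{pro}[\textbf{Lower bound for arbitrary configurations}]\label{pro:lower}\mbox{}\\
For all $(\Psi,\aav)\in H^1(\Om;\C)\times H^1(\Om;\R^2)$,
\begin{equation}\label{eq:lower}
\glf[\Psi,\aav]\ge\frac{|\dd\Om|\eo}\eps-2\pi\ec-C\eps+\frac1{\eps^2}\int_\Om\diff\rv\,\Big\{R+\frac{(\rho-f^2)^2}{4b}+\frac{(B-1)^2}{2\eps^2}\Big\}.
\end{equation}
\end{pro}

\begin{proof}
Both sides are continuous on $H^1\times H^1$, because $H^1(\Om)\subset L^4(\Om)$. So we may take $(\Psi,\aav)$ smooth.

\emph{Step 1. Integrating the identity.} The curl and the divergence in \eqref{eq:identity} integrate to zero, since $\lambda=q=0$ on $\dd\Om$. The term $(1-\theta^2)(\lambda-w)$ is nonnegative: where $\theta<1$ we have $t\ge\delta/\eps>|\alpha_0|$, and Lemma \ref{lem:weights} applies. With \eqref{eq:quartic} we get
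\begin{equation}\label{eq:step1}
\eps^2\glf[\Psi,\aav]\ge\int_\Om\diff\rv\,\Big\{R+\frac{(\rho-f^2)^2}{2b}+\frac{(B-1)^2}{\eps^2}-\frac{f^4}{2b}+m\rho\Big\}.
\end{equation}

\emph{Step 2. Absorbing the perturbation.} Write $m\rho=mf^2+m(\rho-f^2)$. Young's inequality and $0\le\lambda<1$ give
\begin{align*}
mf^2&\ge\eps qf^2\Delta d-\frac{(B-1)^2}{4\eps^2}-\eps^2f^4,\\
m(\rho-f^2)&\ge-\frac{(\rho-f^2)^2}{4b}-2b(B-1)^2-2b\,\eps^2q^2(\Delta d)^2 .
\end{align*}
As soon as $8b\eps^2\le1$, the right side of \eqref{eq:step1} is therefore at least
\[
\int_\Om\diff\rv\,\Big\{R+\frac{(\rho-f^2)^2}{4b}+\frac{(B-1)^2}{2\eps^2}\Big\}+\int_\Om\diff\rv\,\Big\{\eps qf^2\Delta d-\frac{f^4}{2b}\Big\}-C\eps^2\int_\Om\diff\rv\,(f^4+q^2).
\]

\emph{Step 3. Two explicit integrals.} The last two integrals do not involve $(\Psi,\aav)$. Where $\tau\ge\delta$, Lemma \ref{lem:weights} gives $f=\OO(\eps^\infty)$ and $q=\OO(\eps)$. Where $\tau\le\delta$ we use \eqref{eq:geometry}. Since $f^2$ and $q$ belong to $L^2(\R^+)$, we find $\int_\Om(f^4+q^2)\le C\eps$. Likewise
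\begin{align*}
\int_\Om\diff\rv\,\Big\{\eps qf^2\Delta d-\frac{f^4}{2b}\Big\}&=-\eps\int_0^{|\dd\Om|}\diff s\int_0^{\delta/\eps}\diff t\,\Big\{\eps k(s)qf^2+(1-\eps k(s)t)\frac{f^4}{2b}\Big\}+\OO(\eps^\infty)\\
&=\eps|\dd\Om|\eo-2\pi\eps^2\ec+\OO(\eps^\infty).
\end{align*}
Dividing by $\eps^2$ proves \eqref{eq:lower}.
\end{proof}

\section{Density and Degree Estimates}\label{sec:density}

We now take $(\Psi,\aav)=(\glm,\aavm)$. Propositions \ref{pro:upper} and \ref{pro:lower} give
\begin{equation}\label{eq:stability}
\int_\Om\diff\rv\,\big\{R+(\rho-f^2)^2\big\}\le C\eps^3,\qquad\int_\Om\diff\rv\,(B-1)^2\le C\eps^5 .
\end{equation}
Note that $f=f_0(d/\eps)$ differs from $f_0(\tau/\eps)$ by $\OO(\eps^\infty)$, uniformly in $\Om$.

\begin{proof}[Proof of Theorem \ref{teo:energy}]
Propositions \ref{pro:upper} and \ref{pro:lower} show that $\gle=\eps^{-1}|\dd\Om|\eo-2\pi\ec+\OO(\eps)$. By Proposition \ref{pro:1D} and $\int k=2\pi$, the quantity $\eps^{-1}\int\es(k(s))\,\diff s$ has the same expansion. This proves \eqref{eq:energy}.

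The bound on the second term in \eqref{eq:density} is contained in \eqref{eq:stability}. By Proposition \ref{pro:1D},
\[
\big\|\gref^2-f_0^2(\tau/\eps)\big\|_{L^2(\Om)}^2\le C\eps\max_n\|f_{k_n}^2-f_0^2\|_{L^2(0,T)}^2+\OO(\eps^\infty)\le C\eps^3 .
\]
The remaining claims follow from the triangle inequality, since $\|f_0^2(\tau/\eps)\|_{L^2(\Om)}\ge c\,\eps^{1/2}$.
\end{proof}

The other two theorems need the standard regularity theory of the GL equations, which has not been used so far. Minimizers are smooth in a suitable gauge, and for fixed $b$ and small $\eps$
\begin{equation}\label{eq:elliptic}
\|\glm\|_{L^\infty(\Om)}\le1,\qquad\big\|(\nabla+i\eps^{-2}\aavm)\glm\big\|_{L^\infty(\Om)}\le C\eps^{-1},
\end{equation}
see \cite[Eqs.\ (10.21) and (11.50)]{FH}. A change of gauge affects neither the modulus nor the degree, so we take the minimizer smooth.

\begin{proof}[Proof of Theorem \ref{teo:Pan}]
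As in \cite{CR2}, we use the argument of \cite{BBH}. By \eqref{eq:elliptic}, $\rho-f^2$ is bounded and $C\eps^{-1}$-Lipschitz. Let $M=\|\rho-f^2\|_\infty$. Then $|\rho-f^2|\ge M/2$ on the intersection of $\Om$ with a disc of radius $c\eps M$ centered in $\overline\Om$. This set has area at least $c\eps^2M^2$, so \eqref{eq:stability} gives $\eps^2M^4\le C\eps^3$. Hence $M\le C\eps^{1/4}$, which is the first claim. Dividing by $|\glm|+f_0(\tau/\eps)$ gives the others.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:degree}]
On $\{\tau\le\eps\}$ we have $|\Psi|\ge c$ by Theorem \ref{teo:Pan}, and $R\ge c|U|^2$ by Lemma \ref{lem:squares}. In particular $\Psi$ has the same degree $D$ on all the curves $\Gamma_t=\{\tau=\eps t\}$, $0\le t\le1$. The vector $\ev$ is the counterclockwise unit tangent to $\Gamma_t$, and
\[
\im\frac U\Psi=\eps\im\frac{\ev\cdot\nabla\Psi}\Psi+\frac{\ev\cdot\aav}\eps+t+\alpha_0 .
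\]
The curve $\Gamma_t$ has length $|\dd\Om|+\OO(\eps)$ and encloses the area $|\Om|-\eps t|\dd\Om|+\OO(\eps^2)$. By \eqref{eq:stability}, the flux of $B$ through the enclosed region differs from that area by $\OO(\eps^{5/2})$. Stokes' formula thus yields
\[
\int_{\Gamma_t}\im\frac U\Psi=2\pi\eps D+\frac{|\Om|}\eps+\alpha_0|\dd\Om|+\OO(\eps).
\]
We average over $t\in[0,1]$. By the Cauchy-Schwarz inequality and \eqref{eq:stability}, the average of the left side is bounded in absolute value by
\[
\frac C\eps\int_{\{\tau\le\eps\}}\diff\rv\,|U|\le\frac C{\eps^{1/2}}\Big(\int_\Om\diff\rv\,R\Big)^{1/2}\le C\eps .
\]
Since $\alpha_0<0$, this is \eqref{eq:degree}.
\end{proof}

\appendix

\section{Complements on the 1D Functionals}

\subsection{Existence of the half-line profile}\label{app:existence}

We minimize \eqref{eq:flat} over $\alpha\in\R$ and $g\in H^1(\R^+)$ with $tg\in L^2(\R^+)$. The infimum is negative: since $b^{-1}>\Theta_0$, it suffices to take a small multiple of a near-minimizer in \eqref{eq:b}. For $\alpha\ge1$ the energy is nonnegative.

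For $\alpha<0$ put $\zeta(t)=\max\{t+\alpha,-t\}$, so that $\zeta(0)=0$. Expanding $\int(g'+\zeta g)^2\ge0$ gives
\[
\int_0^\infty\diff t\,\big\{g'^2+(t+\alpha)^2g^2\big\}\ge\int_0^\infty\diff t\,\big\{(t+\alpha)^2-\zeta^2+\zeta'\big\}g^2 .
\]
The bracket on the right equals $1$ for $t>|\alpha|/2$, and $|\alpha|(|\alpha|-2t)-1$ for $t<|\alpha|/2$. It is therefore at least $-1$ everywhere, and at least $1$ outside an interval of length $1/|\alpha|$. Since $b\ge1$ and $-2g^2+g^4/(2b)\ge-2b$, the energy is at least $-2b/|\alpha|$.

Thus $\alpha$ stays bounded along a minimizing sequence. Then $g'$ and $(1+t)g$ stay bounded in $L^2$, so a subsequence converges in $L^2\cap L^4$, and a minimizing pair $(f,\alpha_0)$ exists. Replacing $f$ by $|f|$ we may take $f\ge0$. Variations of $f$ and $\alpha_0$ give the first three relations in \eqref{eq:EL}, and testing the equation against $f$ gives the fourth. At a zero of $f$ the derivative $f'$ would vanish too, forcing $f\equiv0$. Hence $f>0$.

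\subsection{The second well}\label{app:range}

This subsection justifies Remark \ref{rem:range} and is not used in the proofs. The substitution $t\mapsto T-t$ in \eqref{eq:curved} gives
\[
\fone_{k,\alpha}[g]=(1-\eps kT)\,\fone_{\tilde k,\tilde\alpha}[g(T-\cdot)],\qquad\tilde k=\frac{-k}{1-\eps kT},\qquad\tilde\alpha=-\frac{\alpha+T-\frac12\eps kT^2}{1-\eps kT}.
\]
The excluded range $\alpha<-\frac34T$ is mapped to $\tilde\alpha>-\frac14T+o(1)$. This half-line lies in the allowed range and contains $\alpha(\tilde k)$. By Proposition \ref{pro:1D}, the infimum over the excluded range is therefore
\[
(1-\eps kT)\,\es(\tilde k)=\es(k)+\eps k\big(T|\eo|+2\ec\big)+\OO(\eps^2).
\]
For fixed $k>0$, allowing all $\alpha\in\R$ thus changes neither the minimum nor the minimizers. Uniformly for bounded $k\ge0$, it changes the minimum by at most $\OO(\eps^2)$. For $k<0$ it lowers the minimum by an amount of order $\eps|k||\log\eps|$. On a non-convex domain this would add to \eqref{eq:CR} a spurious term of order $|\log\eps|$.

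\end{document}
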